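# Integral derived Satake for the triple product of PGL₂

Claude

*Autonomous unpublished manuscript*

**Abstract.** Devalapurkar identified the Hecke-generated sheaves on the loop space of $\mathrm{PGL}_2^3/\mathrm{PGL}_2$ with sheared perfect complexes on the stack of $2\times2\times2$ cubes. His theorem has rational coefficients and an optimality hypothesis, and he expected it to hold over $\mathbb Z[1/2]$ and over $\mathbb Z$. We prove, unconditionally and for the whole constructible category, that the equivalence holds if and only if $2$ is invertible in the coefficient ring. We also determine the category over $\mathbb Z$ and in characteristic $2$: the expected answer must be twisted by an explicit class of order two.

## 1. Introduction

### 1.1. Setting

Let $G=\mathrm{PGL}_2$ over $\mathbb C$, with affine Grassmannian $\mathrm{Gr}$, and put
$$\mathcal X=G[[t]]^3\backslash G((t))^3/G((t))=G((t))\backslash \mathrm{Gr}^3=G[[t]]\backslash(\mathrm{Gr}\times \mathrm{Gr}).$$
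Throughout, $k$ is a commutative noetherian ring of finite global dimension. Let $\mathcal D_k=D^b_{G[[t]]}(\mathrm{Gr}\times\mathrm{Gr};k)$ be the constructible dg category of $\mathcal X$. Let $\delta$ be the skyscraper at the base point.

Let $H=\mathrm{SL}_2^3$ over $\mathbb Z$, with standard representations $V_1,V_2,V_3$. Put
$$E=V_1\otimes V_2\otimes V_3\cong E^\vee,\qquad S=\operatorname{Sym}E,\qquad \Lambda=\textstyle\bigwedge E .$$
By geometric Satake [MV], $D^b(\operatorname{Rep}_kH)$ acts on $\mathcal D_k$. We write $W*M$ for the action. A functor is *Hecke-equivariant* if it is linear over $D^b(\operatorname{Rep}_kH)$.

Regard the polynomial ring $S_k$ as a dg algebra with generators in degree $1$ and zero differential. Let $\mathrm{Perf}_k$ be the category of $H$-equivariant perfect dg $S_k$-modules. After regrading by the cocharacter $2\rho$, this is the category denoted $\mathrm{Perf}^{\rm sh}(\mathrm{std}^{\otimes3}(4,\vec2,-2,\vec0)/\mathrm{SL}_2(-2\rho)^{\times3})$ in [D].

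### 1.2. Previous results

The local conjecture of Ben-Zvi, Sakellaridis and Venkatesh [BZSV, Conjecture 7.5.1] predicts $\mathcal D_k\simeq\mathrm{Perf}_k$ for coefficient fields of characteristic zero.

- Devalapurkar [D, Theorem 1.2] proved this over $\mathbb Q$ for the subcategory Hecke-generated by $\delta$, assuming an optimality hypothesis.
- Braverman, Finkelberg and Nakajima [BFN, §5(iii)] had computed the underlying Ext algebra over $\mathbb C$.
- Braverman, Finkelberg and Travkin [BFT] proved an unconditional, t-exact equivalence over $\mathbb C$ for $\mathrm{SO}_{N-1}\subset\mathrm{SO}_N$. The case $N=4$ covers two of the four components of $\mathrm{Gr}\times\mathrm{Gr}$.

Recent cases of the conjecture, such as [CDMN], also use complex coefficients. In the group case, Riche [R] proved a mixed modular equivalence under restrictions on the characteristic. I know of no integral or modular result for the triple product. In [D, Remark 1.7] the equivalence is expected over $\mathbb Z[1/2]$ and over $\mathbb Z$.

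### 1.3. New results

In the standard basis of $E$, put
$$q=x_{000}x_{111}+x_{011}x_{100}+x_{101}x_{010}+x_{110}x_{001}\in S^2 .$$
Cayley's hyperdeterminant $\mathrm{Det}\in(S^4)^H$ is congruent to $q^2$ modulo $2$. So $q$ is invariant modulo $2$, as noted in [D, Remark 2.8]. Hence
$$e(g)=(gq-q)/2$$
is an integral $1$-cocycle of $H$ with values in $S^2$. Choose an additive section $\sigma$ of $E\otimes E\to S^2$, and identify the kernel of this map with $\Lambda^2$. Define a $2$-cocycle with values in $\Lambda^2$ by
$$c(g,h)=\sigma e(g)+g\,\sigma e(h)-\sigma e(gh).$$

Exponentials of even elements of an exterior algebra are integral, because $\exp(\sum m_i)=\prod(1+m_i)$ for monomials $m_i$ of positive even degree. In fact $\exp$ is a bijection from even elements of augmentation $0$ to even elements of augmentation $1$.

**Definition.** A *$c$-twisted module* is a finitely generated right $\Lambda_k$-module $N$ with $R$-linear automorphisms $\rho_g$ of $N\otimes_kR$, natural in the $k$-algebra $R$ and in $g\in H(R)$, such that
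$$\rho_g(nb)=\rho_g(n)\,g(b),\qquad \rho_g\rho_h(n)=\rho_{gh}(n)\exp c(g,h).$$
These form an abelian category $\mathcal M^c_k$, on which $H$-modules act by tensor product. Define $\mathcal M^0_k$ in the same way with the zero cocycle.

**Theorem A.** For every $k$ there is a Hecke-equivariant equivalence
$$\mathcal D_k\simeq D^b(\mathcal M^c_k)$$
taking $\delta$ to the trivial module. It identifies perverse sheaves with $\mathcal M_k^c$.

**Theorem B.** If $2\in k^\times$, there is a Hecke-equivariant equivalence $\mathcal D_k\simeq\mathrm{Perf}_k$ taking $\delta$ to $S_k$. If $2\notin k^\times$, there is no Hecke-equivariant equivalence between these categories.

So the expectation of [D] is true over $\mathbb Z[1/2]$ and false over $\mathbb Z$, and Theorem A is its corrected form. The failure is one of equivariant formality: the Ext algebra is the expected one even over $\mathbb Z$ (Proposition 4.1).

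Over $\mathbb Q$, [D] also states equivariance for the full derived Hecke category. I do not claim this over general rings. Remark 4.2 identifies Bhargava's quadratic forms with the degree-two derived Hecke operators integrally.

The proof does not use weights. Fusion forces the category to be a twist of the expected one by a class in $H^2(H,\Lambda^2)=\mathbb Z/2$. A cup product on $\mathbb{RP}^3$ shows that the class is nonzero. The use of fusion follows [MV, BFT], and de-equivariantization follows [AG]. The cobar argument is modelled on Drinfeld's [Dr]; exponential twists of exterior algebras appear in [AEG].

### 1.4. Conventions and standard inputs

A *lattice* is an $H$-module that is free of finite rank over $\mathbb Z$. For $\lambda\in\mathbb N^3$, put $|\lambda|=\sum\lambda_i$ and $\nabla_\lambda=\bigotimes\operatorname{Sym}^{\lambda_i}V_i$. Generation allows direct summands. By induction on highest weights, $D^b(\operatorname{Rep}_kH)$ is generated by the $\nabla_\lambda^\vee$, and also by tensor products of the $V_i$. Sheaf operations are derived. We use the following facts.

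1. The Satake equivalence $\mathrm{Sat}$, from $\operatorname{Rep}_kH$ to equivariant perverse sheaves on $\mathrm{Gr}^3$, is compatible with extension of scalars. It sends $\nabla_\lambda^\vee$ to ${}^pH^0j_!k[|\lambda|]$, where $j$ is the inclusion of the orbit of type $\lambda$. It sends $\nabla_\lambda$ to the Verdier dual [MV].
2. Proper stratified semismall pushforward preserves perversity [MV, Lemma 4.3].
3. Kempf vanishing: $H^i(H,\nabla_\lambda)=0$ for $i>0$.
4. A finitely generated comodule over a flat $\mathbb Z$-coalgebra is a quotient of one that is free of finite rank over $\mathbb Z$ [S].
5. Exact functors from the bounded derived $\infty$-category of an exact category to a stable $\infty$-category correspond to additive functors taking short exact sequences to cofibre sequences [BCKW, §7.4].

## 2. Triples of vertices

Identify points of $\mathrm{Gr}$ with vertices of the Bruhat–Tits tree, with base vertex $o$. The sphere of radius $a$ about $v$ has dimension $a$. Its closure $Y(v,a)$ consists of the vertices at distance $a,a-2,\dots$ from $v$.

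**Lemma 2.1.** The sheaf $\mathrm{Sat}(\nabla_\lambda^\vee)$ is the constant sheaf of $\prod Y(o,\lambda_i)$ shifted by $[|\lambda|]$. The sheaf $\mathrm{Sat}(\nabla_\lambda)$ is the dualizing complex shifted by $[-|\lambda|]$.

*Proof.* The Quot scheme of length-$a$ quotients of $\mathcal O_{\mathbb A^1}^2$ is smooth of dimension $2a$. Set-theoretically, $Y(o,a)$ is a fibre of its map to $\operatorname{Sym}^a\mathbb A^1$. So $Y(o,a)$ is a set-theoretic local complete intersection, and its constant sheaf $k[a]$ is perverse. The boundary of the open orbit has codimension two, so $k[a]={}^pH^0j_!k[a]$. Take products and duals. ∎

Three vertices $v_1,v_2,v_3$ span a tripod, with leg lengths $\nu\in\mathbb N^3$. The group $G((t))$ is transitive on ordered triples of distinct ends. Hence the triples of type $\nu$ form one orbit $\mathcal X_\nu$, of dimension $|\nu|$ in $\mathrm{Gr}\times\mathrm{Gr}$. The stabilizer is a pro-unipotent extension of $G$, a Borel subgroup, a torus, or the trivial group, according to the number of nonzero legs. In particular it is connected.

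Let $\pi:G((t))\backslash\mathrm{Gr}^4\to\mathcal X$ forget the vertex $v_0$ in $(v_0,v_1,v_2,v_3)$. Fixing $v_0=o$ identifies the source with $G[[t]]\backslash\mathrm{Gr}^3$. By the definition of convolution,
$$W*\delta=\pi_*\mathrm{Sat}(W).\tag{2.1}$$

**Lemma 2.2.** Every $W*\delta$ with $W\in\operatorname{Rep}_kH$ is perverse. The objects $\nabla_\lambda^\vee*\delta[n]$ with $n\ge0$ generate ${}^p\mathcal D_k^{\le0}$ under extensions and summands. In particular, the Hecke translates of $\delta$ generate $\mathcal D_k$.

*Proof.* Fix a triple of type $\nu$, and suppose $d(v_0,v_i)=\lambda_i$. Let $p$ be the vertex of the tripod nearest to $v_0$. Let $r=d(v_0,p)$, and let $r'$ be the distance from $p$ to the centre. Then
$$|\lambda|=|\nu|+3r+r'.$$
There are finitely many choices of $p$, so these $v_0$ form a variety of dimension at most $(|\lambda|-|\nu|)/3$. Thus $\pi$ is stratified semismall, which proves perversity.

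Equality $|\lambda|=|\nu|$ forces $v_0$ to be the centre and $\lambda=\nu$. So $\nabla_\lambda^\vee*\delta$ restricts to $k[|\lambda|]$ on $\mathcal X_\lambda$. The other orbits in its support have $|\nu|<|\lambda|$. There its stalks lie in degrees at most
$$-|\lambda|+\tfrac23(|\lambda|-|\nu|)<-|\nu|.$$
Hence the extension by zero of $k_{\mathcal X_\lambda}[|\lambda|]$ is an extension of $\nabla^\vee_\lambda*\delta$ by an object of ${}^p\mathcal D_k^{\le0}$ supported on smaller orbits. Stabilizers are connected, so these extensions by zero and their positive shifts generate ${}^p\mathcal D_k^{\le0}$. Conclude by induction on $|\lambda|$. ∎

For a lattice $W$, it follows that $W*-$ is right t-exact. By adjunction with $W^\vee*-$, it is t-exact.

## 3. The discrepancy in characteristic 2

Let $\kappa$ be a field of characteristic $2$. The squares of the basis vectors span a submodule $L\subset S^2_\kappa$, which is simple of highest weight $(2,2,2)$. Multiplication gives a morphism
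$$L\otimes S_\kappa\to S_\kappa[2]$$
in $\mathrm{Perf}_\kappa$. It is nonzero, since it is nonzero on cohomology.

**Proposition 3.1.** In $\mathcal D_\kappa$ we have $\operatorname{Hom}(L*\delta,\delta[2])=0$. Hence no Hecke-equivariant equivalence $\mathcal D_\kappa\simeq\mathrm{Perf}_\kappa$ takes $\delta$ to a shift of $S_\kappa$.

*Proof.* The surface $Y=Y(o,2)$ is the projective quadric cone. Its vertex $o$ has link $\mathbb{RP}^3$. Let $j:U\to Y$ be the complement of the vertex; it is a line bundle over $\mathbb P^1$. The intersection complex of $Y$ is $\mathcal I[2]$, where $\mathcal I=\tau_{\le1}j_*\kappa$ (compare [JMW]).

The sheaf $\mathrm{Sat}(L)$ is the exterior cube of $\mathcal I[2]$. By (2.1), the stalk of $L*\delta$ at the base point is
$$R\Gamma(Y,\mathcal I^{\otimes3})[6].$$

Write $H^*(\mathbb{RP}^3;\kappa)=\kappa[b]/b^4$. Then $H^*(\mathcal I_o)$ has basis $1,b$, so $\mathcal I_o^{\otimes3}$ lies in degrees at most $3$. Therefore $H^n(Y,\mathcal I^{\otimes3})=0$ for $n>4$, and
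$$H^4(Y,\mathcal I^{\otimes3})=\operatorname{coker}\big(H^3(\mathcal I_o^{\otimes3})\to H^4_c(U)\big).$$
The product map $\mathcal I^{\otimes3}\to j_*\kappa$ shows that this boundary map factors as
$$H^3(\mathcal I_o^{\otimes3})\to H^3(\mathbb{RP}^3)\to H^4_c(U).$$
The first arrow sends $b\otimes b\otimes b$ to $b^3$, so it is onto. The second is onto because $H^4(U)=0$.

Thus the stalk of $L*\delta$ lies in degrees at most $-3$. It has no nonzero map to $\kappa[2]$ in the equivariant derived category of the point. ∎

## 4. The Ext algebra over ℤ

In §§4–6 the coefficients are $\mathbb Z$ unless indicated. Let $\mathcal O=\mathbb Z[H]$. For a union of lattices $W$, define $T^i(W)=\operatorname{Ext}^i(\delta,W*\delta)$ as the colimit over those lattices. Then $A=T^*(\mathcal O)$ is a graded ring, on which $H$ acts through the other translation action on $\mathcal O$.

**Proposition 4.1.** There is an $H$-equivariant isomorphism of graded rings $A\cong S$.

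*Proof.* **Step 1: two formulas.** Let $o'$ be a neighbour of $o$, and let $\mathrm{Iw}$ be the Iwahori subgroup fixing both. Base change in (2.1) computes $T^*(W)$ as the equivariant cohomology of the $!$-restriction of $\mathrm{Sat}(W)$ to the diagonal $\mathrm{Gr}\subset\mathrm{Gr}^3$. Lemma 2.1 gives, in equivariant Borel–Moore homology,
$$T^i(\nabla_\lambda)=H^{G[[t]]}_{|\lambda|-i}\big(Y(o,\lambda_1)\cap Y(o,\lambda_2)\cap Y(o,\lambda_3)\big),\tag{4.1}$$
$$T^i(V_1\otimes\nabla_\lambda)=H^{\mathrm{Iw}}_{|\lambda|-1-i}\big(Y(o',\lambda_1)\cap Y(o,\lambda_2)\cap Y(o,\lambda_3)\big).\tag{4.2}$$
In (4.2), convolution with $V_1$ adds the choice of a neighbour of $o$, which ranges over $G[[t]]/\mathrm{Iw}=\mathbb P^1$.

**Step 2: freeness.** The variety in (4.2) is a finite union of Iwahori orbits, which are affine spaces. Its dimension is at most $\min\lambda_j$. So (4.2) is free of finite rank. It vanishes unless $i\equiv|\lambda|+1\pmod2$ and $i\ge\max\lambda_j-1$.

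The degree filtration of $\mathcal O$ has graded pieces $\bigoplus_{|\lambda|=n}\nabla_\lambda\boxtimes\nabla_\lambda$. It respects the splitting of $\mathcal O$ into even and odd polynomials. On each summand, parity breaks the long exact sequences for $T^*(V_1\otimes-)$ into short exact sequences. So $T^i(V_1\otimes\mathcal O)$ is free of finite rank. Since $V_1\otimes\mathcal O\cong\mathcal O^{\oplus2}$, so is $A^i$. In particular, $A$ commutes with extension of scalars.

The same argument shows that, over any field, an inclusion $V_1\subset\mathcal O$ by matrix coefficients induces an injection
$$T^*(V_1\otimes V_1)\hookrightarrow T^*(V_1\otimes\mathcal O).\tag{4.3}$$

**Step 3: ranks.** Filter the variety in (4.1) by spheres. The graded multiplicity of $\nabla_\lambda$ in $A_{\mathbb Q}$ is
$$\sum_r s^{|\lambda|-2r}P_r(s),\qquad P_0=\frac1{1-s^4},\quad P_r=\frac1{1-s^2}\ \ (r>0).$$
The sum is over $r\ge0$ with $r\le\lambda_j$ and $r\equiv\lambda_j\pmod 2$ for all $j$.

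Put $p=1+s^2$. Since $\sum_{n\ge0}(r+2n+1)s^{2n}=(p+r(1-s^2))/(1-s^2)^2$, we get
$$\sum_i\operatorname{rk}(A^i)s^i=\frac{p^2+\sum_{r\ge1}s^r\big(p+r(1-s^2)\big)^3}{(1-s^2)^7}.$$
The numerator times $1-s$ equals
$$(1-s)p^2+s\big[p^3+3p^2(1+s)+(1+s)^3(3p+1+4s+s^2)\big]=(1+s)^7.$$
So the series is $(1-s)^{-8}$, the Hilbert series of $S$.

The multiplicity formula also gives $A^1_{\mathbb Q}\cong E_{\mathbb Q}$. Since $E$ is simple modulo every prime, $A^1\cong E$.

The highest weights of $A^2_{\mathbb Q}$ are $(2,2,2)$ and the permutations of $(2,0,0)$. Those of $\Lambda^2_{\mathbb Q}$ are $0$ and the permutations of $(2,2,0)$. As $A^2$ is torsion-free, elements of $A^1$ commute. We obtain an equivariant ring map $S\to A$. By the rank count, it suffices to show that it is injective over each algebraically closed field $\kappa$.

**Step 4: injectivity.** Work over $\kappa$. Tensoring with $\mathcal O$ gives maps
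$$\operatorname{Ext}^*(W*\delta,W'*\delta)\to(\operatorname{Hom}(W,W')\otimes A)^H\tag{4.4}$$
that take composition to matrix multiplication. For $W=W'=V_1$ this map is injective. Indeed, the inclusion $V_1\subset\mathcal O$ factors through $V_1\to\mathcal O\otimes V_1$, so (4.3) applies.

Fix $v_1=o$. Then $(V_2\otimes V_3)*\delta$ is $\kappa[2]$ on $\mathbb P^1\times\mathbb P^1$, and $V_1*\delta$ is $\kappa[1]$ on the diagonal. The Gysin and restriction maps between them have degree one. Their composite is, up to sign, the Euler class $y$ of $T\mathbb P^1$. The root generates the character lattice of $\mathrm{PGL}_2$, so
$$\operatorname{Ext}^*(V_1*\delta,V_1*\delta)=H_G^*(\mathbb P^1;\kappa)=\kappa[y]$$
in every characteristic. Apply (4.4) to the two degree-one maps, and multiply the resulting matrices over $S$. We obtain
$$\mu\in(\operatorname{End}V_1\otimes S^2)^H$$
whose image in $\operatorname{End}V_1\otimes A$ is not nilpotent.

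The locus $\mathrm{Det}\neq0$ in $\operatorname{Spec}S_\kappa$ is one $H\times\mathbb G_m$-orbit. To see this, view a cube as a pencil $x_1M+x_2N$ of $2\times2$ matrices. Then $\mathrm{Det}$ is the discriminant of $\det(x_1M+x_2N)$. If it is nonzero, we can arrange that this form is $x_1x_2$ and that $M+N=1$. We can then conjugate $M$ to $\operatorname{diag}(1,0)$.

It follows that a homogeneous invariant $f$ of degree $n>0$ satisfies $f^4\in\kappa\,\mathrm{Det}^n$. So the trace and determinant of $\mu$ vanish where $\mathrm{Det}=0$.

Suppose $S_\kappa\to A_\kappa$ had a nonzero kernel. Its zero locus would be a proper closed $H\times\mathbb G_m$-stable subset, hence contained in $\{\mathrm{Det}=0\}$. By the Nullstellensatz, $\mu$ would be nilpotent modulo the kernel. This is a contradiction. ∎

**Remark 4.2.** The matrix $\mu$ is defined over $\mathbb Z$ and is nonzero modulo every prime. So it generates the rank-one group $(\operatorname{End}V_1\otimes S^2)^H$. Up to sign, it is therefore the primitive traceless matrix attached to Bhargava's form $\det(x_1M+x_2N)$. This describes the action on $\delta$ of the degree-two derived Hecke operator $y$. The other two factors are symmetric.

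## 5. Fusion

The diagonal central $\mu_2\subset H$ gives each lattice a $\mathbb Z/2$-grading, its *central parity*. Give lattices the symmetry with the Koszul sign for this parity. This is the symmetry produced by fusion on the Satake category, before the sign correction of [MV, §6].

**Proposition 5.1.** The homotopy category of $\mathcal D_{\mathbb Z}$ has a monoidal structure $\star$, exact in each variable, with unit $\delta$. For lattices $W,W'$ there are natural isomorphisms
$$(W*M)\star(W'*M')\cong(W\otimes W')*(M\star M').\tag{5.1}$$
They make the action a monoidal functor, and its associativity and unit constraints monoidal transformations.

*Proof.* Let $\mathcal X^{(m)}$ be the Beilinson–Drinfeld version of $\mathcal X$. It classifies points $z_1,\dots,z_m\in\mathbb C$, three $G$-bundles on their formal neighbourhood, and identifications of the bundles away from the points. Restrict it to the real chamber
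$$C_m=\{z_1\le\dots\le z_m\}\subset\mathbb R^m.$$
Over the interior $C_m^\circ$ it is $\mathcal X^m\times C_m^\circ$. Let $j$ be this open inclusion.

A face of $C_m$ groups the points into $m'$ blocks, and the restriction of the family to that face is $\mathcal X^{(m')}$. Near an interior point of the face, the family is the product of the families for the blocks.

Let $\delta^{(m)}$ be the constant sheaf on the locus where the three bundles coincide. Lattices $W_1,\dots,W_m$ give a fused Satake kernel over $C_m$ [MV, §5]. Call a sheaf *good* if it lies in the thick subcategory generated by the convolutions of these kernels with $\delta^{(m)}$. The kernels are closed under convolution and under restriction to faces. So convolution with a kernel and restriction to a face both preserve good sheaves. For $m=1$, good sheaves are just pullbacks from $\mathcal D_{\mathbb Z}$.

Every good sheaf satisfies
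$$\mathcal F\cong j_*j^*\mathcal F.\tag{5.2}$$
It suffices to check this for generators in which each $W_a$ is a tensor product of the $V_i$. Pulled back to the Beilinson–Drinfeld version of $\mathrm{Gr}\times\mathrm{Gr}$, such a generator is the proper pushforward of a shifted constant sheaf on a tower of $\mathbb P^1$-bundles over $C_m$. The tower is a manifold with corners, so its constant sheaf is the pushforward from the interior. This proves (5.2). The same argument applies to exterior products of good sheaves.

Thus $j^*$ is fully faithful on good sheaves. For $M_a\in\mathcal D_{\mathbb Z}$, put
$$\langle M_1,\dots,M_m\rangle=j_*(M_1\boxtimes\dots\boxtimes M_m\boxtimes\mathbb Z_{C_m^\circ}).$$
This is good when each $M_a=W_a*\delta$, by (5.2). By Lemma 2.2 it is always good. Define $M_1\star\dots\star M_m$ as its restriction to $z_1=\dots=z_m$.

*Associativity.* Restrict $\langle M_1,\dots,M_m\rangle$ to a face. The result is good. By the local product structure, over the interior of the face it is the exterior product of the $\star$-products of the blocks. So it is canonically the bracket of those products. These identifications are transitive along chains of faces, since by (5.2) this can be checked over interiors. The case $m=3$ gives the associator, and $m=4$ gives the pentagon.

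*Unit.* Pull $M$ back to the closed locus in $\mathcal X^{(2)}$ where the identifications are regular away from $z_1$, and extend by zero. This sheaf is good, as one checks for $M=W*\delta$. So it equals $\langle M,\delta\rangle$, and $M\star\delta\cong M$ naturally. Likewise $\delta\star M\cong M$. Hence $\delta$ is a unit.

*Hecke action.* Convolving $\langle M_1,\dots,M_m\rangle$ with the kernel of $(W_a)$ gives a good sheaf. Restriction to the interior identifies it with $\langle W_1*M_1,\dots,W_m*M_m\rangle$. Restriction to the diagonal gives (5.1).

These isomorphisms respect associators because convolution commutes with restriction to faces. They respect the successive action of two kernels because this holds over the interior. On the diagonal, the resulting interchange of convolution and fusion of Satake sheaves is the geometric symmetry specified above. ∎

Let $\mathcal P\subset\mathcal D_{\mathbb Z}$ be the perverse heart. Let $\mathcal P_0\subset\mathcal P$ be the extension closure of the objects $W*\delta$ with $W$ a lattice.

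By Lemma 2.2 and (5.1), $\star$ is right t-exact. So ${}^pH^0(-\star-)$ makes $\mathcal P$ monoidal. Objects of $\mathcal P_0$ are flat on both sides, because fusion with $W*\delta$ is the t-exact functor $W*-$.

## 6. Reconstruction

**Proposition 6.1.** For some $c'\in\{0,c\}$, there is an equivalence of exact categories between $\mathcal P_0$ and the $\mathbb Z$-free objects of $\mathcal M^{c'}_{\mathbb Z}$. It takes $\delta$ to $\mathbb Z$ and commutes with the action of lattices.

The proof occupies this section.

### 6.1. De-equivariantization

Adjoin a parity shift $\Pi$ and put $\widehat{\mathcal P}=\operatorname{Ind}\mathcal P\oplus\Pi\operatorname{Ind}\mathcal P$. In this section, Hom and Ext include odd morphisms, and tensor products follow the Koszul rule.

Every torsion-free $H$-supermodule is $W\oplus\Pi W'$, where $W$ and $W'$ have central parity. By Proposition 5.1, these supermodules act centrally on $\widehat{\mathcal P}$, compatibly with their symmetry. Regard $\mathcal O$ as a purely even commutative algebra among them.

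Let $\mathcal Q$ be the abelian category of $\mathcal O$-modules in $\widehat{\mathcal P}$. It is monoidal under the product relative to $\mathcal O$, again written $\star$. Its unit is $\mathbf 1=\mathcal O*\delta$.

By adjunction, $\operatorname{Ext}^i_{\mathcal Q}(\mathbf1,\mathbf1)=\operatorname{Ext}^i_{\widehat{\mathcal P}}(\delta,\mathcal O*\delta)$. Ext in a heart maps to Ext in the ambient category bijectively for $i\le1$ and injectively for $i=2$. Since $A$ is generated in degree one, Proposition 4.1 gives
$$\operatorname{Ext}^i_{\mathcal Q}(\mathbf1,\mathbf1)=S^i\qquad(i\le2),\tag{6.1}$$
with $S^1$ odd.

Call an object of $\mathcal Q$ *unipotent* if it has a finite filtration with quotients $\mathbf1$ or $\Pi\mathbf1$. On unipotent objects, $\star$ is exact in each variable. Indeed, their underlying objects are filtered colimits from $\mathcal P_0\oplus\Pi\mathcal P_0$, hence flat. So the bar complex for the relative product is exact in each variable. It has no higher homology when one variable is $\mathbf1$, and hence none in general, by induction on length.

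**Lemma 6.2.** There is a unipotent object $K$ with an even epimorphism $\epsilon:K\to\mathbf1$ such that:

1. $\operatorname{Hom}(K,\mathbf1)=\mathbb Z\epsilon$ and $\operatorname{Ext}^1(K,\mathbf1)=0$.
2. $B=\operatorname{End}K$ is an exterior algebra on eight odd generators.
3. Any even lift $K\to K^{\star m}$ of $\epsilon$ freely generates $\operatorname{Hom}(K,K^{\star m})$ over $B^{\otimes m}$.
4. $F=\operatorname{Hom}(K,-)$ is an exact equivalence from unipotent objects to right $B$-supermodules that are free of finite rank over $\mathbb Z$.

*Proof.* Choose a basis $x_1,\dots,x_8$ of $S^1$. Let
$$0\to\Pi\mathbf1\to K_i\to\mathbf1\to0$$
represent $x_i$. Put $X_r=K_1\star\dots\star K_r$ and $K=X_8$.

We claim that pullback $S^i\to\operatorname{Ext}^i(X_r,\mathbf1)$ is onto for $i\le1$, and has kernel $(x_1,\dots,x_r)\cap S^i$ for $i\le2$. For $r=0$ this is (6.1). For the inductive step use
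$$0\to\Pi X_{r-1}\to X_r\to X_{r-1}\to0.$$
On classes pulled back from $\mathbf1$, the connecting map is multiplication by $\pm x_r$. This is injective on $S/(x_1,\dots,x_{r-1})$, so the long exact sequence proves the claim. The case $r=8$ is (1).

Thus $F$ is exact on unipotent objects, and $\epsilon$ has even lifts $\theta_m:K\to K^{\star m}$. For unipotent $Z_a$, consider
$$\textstyle\bigotimes_aF(Z_a)\to F(Z_1\star\dots\star Z_m),\qquad f_1\otimes\dots\otimes f_m\mapsto(f_1\star\dots\star f_m)\theta_m .\tag{6.2}$$
This is bijective when every $Z_a=\mathbf1$, hence always, by exactness. Taking $Z_a=K$ proves (3).

Each $K_i$ has an odd square-zero endomorphism $\xi_i$ mapping its quotient onto its subobject. These anticommute on $K$. The module $F(K_i)$ is free of rank one over $\bigwedge(\xi_i)$. By (6.2) with $Z_a=K_a$, the module $B=F(K)$ is free of rank one over $\bigwedge(\xi_1,\dots,\xi_8)$. The identity has augmentation one, so it is a generator. This proves (2).

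The counit $F(X)\otimes_BK\to X$ is an isomorphism for $X=\mathbf1$, because $K/\sum\xi_iK=\mathbf1$. By right exactness and induction, it is an isomorphism for all unipotent $X$. Taking $X=\ker\epsilon$ gives $\operatorname{Tor}_1^B(\mathbb Z,K)=0$.

The modules in (4) are filtered by copies of $\mathbb Z$ and $\Pi\mathbb Z$. So $-\otimes_BK$ is exact on them and takes them to unipotent objects. By induction, the unit of the adjunction is also an isomorphism. ∎

### 6.2. Descent

For a ring $R=\mathcal O^{\otimes n}$, a point $g\in H(R)$ acts monoidally on the $R$-module objects of $\mathcal Q$, by translating the $\mathcal O$-module structure. Lemma 6.2 persists over $R$, which is free over $\mathbb Z$. We suppress these base changes. All choices depending on $g$ are made at the universal point.

The functor $\mathcal O*-$ is exact and faithful. By flat descent, it identifies $\widehat{\mathcal P}$ with the equivariant objects of $\mathcal Q$. These are objects $X$ with even isomorphisms $\tau_g:gX\to X$ satisfying $\tau_{gh}=\tau_g\,g(\tau_h)$.

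Both $K$ and $gK$ satisfy Lemma 6.2(1), so there are even maps between them over $\mathbf1$ in both directions. The composites have augmentation one and are therefore invertible. Choose such an isomorphism $\phi_g:K\to gK$. Define
$$g\cdot b=\phi_g^{-1}g(b)\phi_g,\qquad g(\phi_h)\phi_g=\phi_{gh}\,u_{g,h}.$$
The element $u_{g,h}\in B$ is even of augmentation one, hence central. So the first formula defines an action of $H$ on $B$, independent of $\phi$.

For equivariant unipotent $X$, define $\rho_g(f)=\tau_g\,g(f)\,\phi_g$ on $F(X)$. Then
$$\rho_g(fb)=\rho_g(f)(g\cdot b),\qquad\rho_g\rho_h(f)=\rho_{gh}(f)\,u_{g,h}.\tag{6.3}$$
Conversely, by Lemma 6.2(4), even automorphisms satisfying (6.3) determine an equivariant structure.

We have $F(\mathcal O*W*M)=W\otimes F(\mathcal O*M)$, compatibly with tensor products in $W$. In particular $W*\delta$ corresponds to $W$.

Let $I\subset B$ be the augmentation ideal. Filter a $\mathbb Z$-free module satisfying (6.3) by the annihilators of the powers of $I$. The quotients are $\mathbb Z$-free $H$-supermodules. We conclude that $\mathcal P_0\oplus\Pi\mathcal P_0$ is equivalent to the category of supermodules satisfying (6.3) that are free of finite rank over $\mathbb Z$.

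### 6.3. Fusion makes the twist quadratic

Choose an even lift $\theta:K\to K\star K$ of $\epsilon$. By Lemma 6.2(3), the equations
$$\theta b=\Delta(b)\theta,\qquad(\theta\star1)\theta=\Phi\,(1\star\theta)\theta,\qquad g(\theta)\phi_g=(\phi_g\star\phi_g)J_g\theta$$
define a ring map $\Delta:B\to B^{\otimes2}$ and elements $\Phi\in B^{\otimes3}$ and $J_g\in B^{\otimes2}$. Both elements are even of augmentation one, hence central.

It follows that $\Delta$ is coassociative and $H$-equivariant. It is also independent of $\theta$. It is counital because $(\epsilon\star1)\theta$ and $(1\star\epsilon)\theta$ are central units.

Let $d$ be the cobar differential on $B^{\otimes\bullet}$. In degree one, $db=1\otimes b-\Delta b+b\otimes1$. We use the Koszul calculation, valid over $\mathbb Z$ and its flat extensions:

> For an exterior Hopf superalgebra $\bigwedge P$ with $P$ free, odd and primitive, $d$ preserves total exterior degree, which we call *weight*. The $n$th cobar cohomology is $\operatorname{Sym}^nP$. It lies in weight $n$ and is represented by elements of $P^{\otimes n}$.

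**Primitive generators.** The coproduct on the $I$-adic associated graded of $B$ is the standard one. If $\xi\in I$ is odd, then $d\xi$ is odd and lies in $I\otimes I$. So its leading term is a $2$-cocycle of weight at least $3$, and hence a coboundary. Correcting $\xi$ successively by odd elements of $I^3$, we make it primitive.

No nonzero primitive element lies in $I^2$, as one sees from its leading term. So the primitives $P$ map isomorphically to $I/I^2$, which is dual to $\operatorname{Ext}^1_{\mathcal Q}(\mathbf1,\mathbf1)$. The submodule $P$ is $H$-stable. Hence, equivariantly,
$$P\cong E,\qquad B\cong\Lambda.$$

**The associator.** The pentagon gives $d\log\Phi=0$. Third cobar cohomology is odd, so $\log\Phi=dw$ for an even $w$ of augmentation zero. Replacing $\theta$ by $\exp(w)\theta$ subtracts $dw$ from $\log\Phi$. So we may assume $\Phi=1$.

**The elements $J_g$.** The lift $J_g\theta$ is the transport of $\theta$ by $g$, so it too has trivial associator. Thus $d\log J_g=0$. Replacing $\phi_g$ by $\phi_g\exp(v_g)$ subtracts $dv_g$ from $\log J_g$. By the Koszul calculation, we may assume $\log J_g\in P\otimes P$.

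**The cocycle.** Computing $gh(\theta)\,g(\phi_h)\,\phi_g$ in two ways gives
$$(u_{g,h}\otimes u_{g,h})\,(g\cdot J_h)\,J_g=J_{gh}\,\Delta(u_{g,h}).$$
Therefore
$$d\log u_{g,h}=\log J_{gh}-\log J_g-g\cdot\log J_h$$
has weight two. The kernel of $d$ on $B$ is $P$, so the even element $\log u_{g,h}$ has weight two.

Thus $u=\exp c'$ for a $2$-cocycle $c'$ with values in $\Lambda^2$. Multiplying $\phi_g$ by exponentials of elements of $\Lambda^2$ changes $c'$ by an arbitrary coboundary.

### 6.4. There are only two twists

**Lemma 6.3.** The group $H^2(H,\Lambda^2)$ has order two and is generated by $[c]$.

*Proof.* The standard resolution of $\mathbb Z$ by sums of copies of $\mathcal O$, together with Proposition 4.1, gives a first-quadrant spectral sequence
$$H^i(H,S^j)\Longrightarrow\operatorname{Ext}^{i+j}(\delta,\delta)=H^{i+j}(B\mathrm{SO}_3;\mathbb Z).$$
Odd rows vanish because of the central character. The row $j=0$ vanishes for $i>0$ by Kempf vanishing. Hence
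$$H^1(H,S^2)=H^3(B\mathrm{SO}_3;\mathbb Z)=\mathbb Z/2.$$

If $e(g)=gq'-q'$ for an integral $q'$, then $q-2q'$ is a nonzero invariant. But $(S^2)^H=0$. So $[e]$ is the generator.

Finally, $E\otimes E$ is filtered by modules $\nabla_\lambda$, so it has no higher cohomology. The connecting map $H^1(H,S^2)\to H^2(H,\Lambda^2)$ is therefore bijective. It sends $[e]$ to $[c]$. ∎

We may thus take $c'=0$ or $c'=c$. Both cocycles vanish when either argument is central. So on any twisted module, $\rho$ restricts to an action of $\mu_2$ commuting with every $\rho_g$.

A twisted supermodule then splits into the part where its parity agrees with this action and the part where it is opposite. Supermodules of the first kind are the same as ordinary twisted modules, and they correspond to $\mathcal P_0$. This proves Proposition 6.1. ∎

## 7. Proofs of the theorems

For $a\in\{0,c\}$, twisted modules are comodules over a flat coalgebra with underlying group $\Lambda^\vee\otimes\mathcal O$. By §1.4(4), $D^b(\mathcal M^a_{\mathbb Z})$ is also the derived category of its $\mathbb Z$-free objects. It is generated by lattices.

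**Lemma 7.1.** Let $\Theta$ be a Hecke-equivariant exact functor on $D^b(\mathcal M^a_{\mathbb Z})$, and put $\delta'=\Theta(\mathbb Z)$. Assume:

- $\operatorname{Ext}^{<0}(\delta',W*\delta')=0$ for all lattices $W$;
- $\operatorname{Ext}^*(\delta',\mathcal O*\delta')\cong S$ as a graded ring;
- $\operatorname{Ext}^*(\mathbb Z,\mathcal O)\to\operatorname{Ext}^*(\delta',\mathcal O*\delta')$ is onto in degree one.

Then $\Theta$ is fully faithful.

*Proof.* Allow modules that are not finitely generated. The forgetful functor to $\Lambda$-modules has an exact right adjoint. It sends $N$ to the regular functions $f:H\to N$, with
$$(fb)(g)=f(g)\,g(b),\qquad(\rho_hf)(g)=f(gh)\exp a(g,h).$$
It sends $\mathbb Z$ to $\mathcal O$. So $\operatorname{Ext}^i(\mathbb Z,\mathcal O)=\operatorname{Ext}^i_\Lambda(\mathbb Z,\mathbb Z)$ is free of the same rank as $S^i$. The ring map to $S$ is onto, hence bijective.

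Every torsion-free $H$-module $W$ embeds in $W^{\rm triv}\otimes\mathcal O$ with torsion-free quotient. The long exact sequences and induction on $i$ show that $\Theta$ is bijective on $\operatorname{Ext}^i(\mathbb Z,W)$ for all $W$. At each step one proves injectivity first, and then surjectivity. Lattices are dualizable and generate, so $\Theta$ is fully faithful. ∎

We apply the lemma twice.

First, by Proposition 6.1 and §1.4(5), the inclusion of $\mathcal P_0$ extends to a Hecke-equivariant functor $D^b(\mathcal M_{\mathbb Z}^{c'})\to\mathcal D_{\mathbb Z}$. The three hypotheses follow from perversity, Proposition 4.1, and the closure of $\mathcal P_0$ under extensions. By Lemma 2.2, this functor is an equivalence.

Second, consider the Koszul functor
$$D^b(\mathcal M^0_{\mathbb Z})\to\mathrm{Perf}_{\mathbb Z},\qquad N\mapsto\Big(N\otimes S,\ \sum\xi_i\otimes x_i\Big),$$
where $\xi_i$ and $x_i$ are dual bases. It sends a lattice $W$ to $W\otimes S$. The first two hypotheses are immediate. The extension $\Lambda/\Lambda^{\ge2}$ supplies the degree-one classes. So this functor is also an equivalence.

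Each of $\mathcal D_k$, $D^b(\mathcal M_k^a)$ and $\mathrm{Perf}_k$ is generated by the objects attached to lattices. Derived Homs between these objects commute with extension of scalars from $\mathbb Z$ to $k$. For sheaves this is the universal coefficient theorem, and on the algebraic sides it follows from the cobar complexes. So each category is the idempotent-complete base change of its integral form. We obtain Hecke-equivariant equivalences
$$\mathcal D_k\simeq D^b(\mathcal M_k^{c'}),\qquad D^b(\mathcal M_k^0)\simeq\mathrm{Perf}_k.\tag{7.1}$$

**Proof of Theorem A.** If $c'=0$, then (7.1) for $k=\mathbb F_2$ contradicts Proposition 3.1. Hence $c'=c$.

Every object of $\mathcal M^c_k$ has a finite filtration by objects of $\operatorname{Rep}_kH$. These go to perverse sheaves by Lemma 2.2. Both t-structures are bounded, so the equivalence identifies their hearts. ∎

**Proof of Theorem B.** Suppose $2\in k^\times$. By Lemma 6.3, $c$ is the coboundary of a $\Lambda^2$-valued cochain $v$ over $\mathbb Z[1/2]$. Replacing $\rho_g(n)$ by $\rho_g(n)\exp(-v_g)$ gives $\mathcal M^c_k\simeq\mathcal M^0_k$, compatibly with the action of $H$-modules. Now apply (7.1).

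Suppose instead that $2\notin k^\times$ and that a Hecke-equivariant equivalence exists. Extend scalars to a residue field $\kappa$ of characteristic $2$. Let $M\in D^b(\mathcal M^0_\kappa)\simeq\mathrm{Perf}_\kappa$ be the image of $\delta$. Then
$$\operatorname{Ext}^*_{\Lambda_\kappa}(M,M)=\operatorname{Ext}^*(M,\mathcal O\otimes M)\cong A_\kappa .$$
This vanishes in negative degrees and equals $\kappa$ in degree zero.

Any two nonzero finite-dimensional $\Lambda_\kappa$-modules admit a nonzero map factoring through $\kappa$. Apply this to the top and bottom cohomology of $M$. Since $M$ has no negative self-extensions, it is concentrated in one degree.

That module has a nonzero endomorphism factoring through $\kappa$, and this endomorphism must be a scalar. So the module is one-dimensional, and $H$ acts trivially on it. Thus $\delta$ goes to a shift of $S_\kappa$, contradicting Proposition 3.1. ∎
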